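# Eigenvalues of permutations in Specht modules: a short proof of Staroletov's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Staroletov determined the eigenvalues of every permutation in every irreducible complex representation of $S_n$. His proof uses a computer verification for $n\le 13$ and the earlier classification for powers of cycles. We give a short proof that uses neither, and relies only on textbook facts. The case of an $n$-cycle follows from the existence of an aperiodic rook tour of the Young diagram. The exceptions with several cycles come from the Clebsch–Gordan rule. The remaining shapes are handled by an induction that avoids the exceptions.

## 1. The theorem

Let $S^\lambda$ be the irreducible $\mathbb CS_n$-module labelled by $\lambda\vdash n$. Let $\sigma\in S_n$ have order $o(\sigma)$ and cycle type $\mu=(m_1,\dots,m_k)$, fixed points included. Write $\operatorname{Sp}_\lambda(\sigma)$ for the set of eigenvalues of $\sigma$ on $S^\lambda$. It determines the minimal polynomial, since $\sigma$ is diagonalizable.

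Let $U_m$ be the group of $m$-th roots of unity. Call $\lambda$ *full* for $\sigma$ if $\operatorname{Sp}_\lambda(\sigma)=U_{o(\sigma)}$. For sets of numbers, $XY$ is the set of products and $X^t$ is the $t$-fold product, with $X^0=\{1\}$. Put
$$A=U_{m_1}\cup\dots\cup U_{m_k},\qquad t=n-\lambda_1 .$$
The conjugate partition satisfies $\operatorname{Sp}_{\lambda'}(\sigma)=\operatorname{sgn}(\sigma)\operatorname{Sp}_\lambda(\sigma)$. So conjugation preserves fullness, and it suffices to treat $\lambda_1\ge\lambda_1'$.

**Theorem** (Staroletov [St, Theorem 1]). *Let $\lambda_1\ge\lambda_1'$. Then $\operatorname{Sp}_\lambda(\sigma)=A^t$, except in the following cases. In these cases $A^t=U_{o(\sigma)}$, and exactly the listed values are missing.*

| $\lambda$ | $\mu$ | missing |
|---|---|---|
| $(n-1,1)$ | $(n)$ | $1$ |
| $(2,2)$ | $(4)$ | $\pm i$ |
| $(3,3)$ | $(6)$ | $e^{\pm2\pi i/3}$ |
| $(n-2,2)$, with $n=4$ or $n\ge5$ odd | $(n-2,2)$ | $-1$ |
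| $(2,2)$ | $(3,1)$ | $1$ |
| $(4,4)$ | $(5,3)$ | $1$ |
| $(3,3)$ | $(3,2,1)$ | $-1$ |
| $(5,5)$ | $(5,3,2)$ | $-1$ |

This is the whole of [St, Theorem 1]. Indeed, $A^t$ is the union of the groups $U_L$, where $L$ is the lcm of at most $t$ parts of $\mu$. So $A^t\ne U_{o(\sigma)}$ exactly when no such $L$ equals $o(\sigma)$. This gives item (i) there, and item (ii) is its conjugate. Item (i) cannot occur when $\lambda_1<\lambda_1'$, because then $t\ge n/2$, while $\mu$ has at most $n/2$ parts greater than $1$. Items (iii)–(xi) are the table and its conjugates.

**Previous work.** For an $n$-cycle, Klyachko [K] decided when a primitive $n$-th root of unity occurs. Swanson [Sw] found all the eigenvalues, using character estimates and a computer check. Yang and Staroletov [YS] independently treated all powers of cycles. Amrutha, Prasad and Velmurugan [APV] settled the eigenvalue $1$ for every permutation. Velmurugan [V] reproved the $n$-cycle case with wreath products and the Littlewood–Richardson rule. He also settled the eigenvalue $-1$, and the permutations whose cycle lengths all divide the largest one.

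The only proof of the general theorem that I know is in [St]. It assumes [YS], checks $n\le13$ in GAP, and then runs an induction with many configurations of Littlewood–Richardson tableaux.

**What is new.** The statement is Staroletov's, and the contribution here is the proof. It uses none of the results above, no character estimates and no computer. It has three new ingredients:

- rook tours, which give a direct proof for one cycle (§3);
- a reduction of two-row shapes to polygon inequalities, which produces all the remaining exceptions (§4);
- a "seed" lemma, which replaces the construction of Littlewood–Richardson tableaux (§5).

Splitting off the shortest cycle in §5 follows [St]. The textbook facts are stated where they are used; see [FH] and [M, Chapter I].

**The upper bound.** By the branching rule, $S^\lambda$ has a nonzero vector fixed by $S_{n-t}$. So it embeds in the permutation module on $t$-tuples of distinct points, and hence in $(\mathbb C^n)^{\otimes t}$. The spectrum of $\sigma$ on $\mathbb C^n$ is $A$, so
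$$\operatorname{Sp}_\lambda(\sigma)\subseteq A^t .$$

It remains to decide which $\zeta\in A^t$ occur. Each such $\zeta$ has a *short factorization*: $\zeta=\zeta_1\cdots\zeta_k$, with $\zeta_i\in U_{m_i}$ and at most $t$ factors different from $1$.

## 2. Hooks

Let $\lambda=(n-t,1^t)$, so that $2t\le n-1$. Then $S^\lambda=\Lambda^tV$, where $\mathbb C^n=\mathbb C\oplus V$. The eigenvalues on $V$ are obtained by listing $U_{m_1},\dots,U_{m_k}$ and deleting one entry $1$. The eigenvalues on $S^\lambda$ are the products of $t$ entries in distinct positions of this list. We use an elementary fact:

(∗) The sums of $j$ distinct members of a set of $q$ consecutive integers form $j(q-j)+1$ consecutive integers.

Suppose $k=1$. The spectrum is $\{1\}$ for $t=0$, and $U_n\setminus\{1\}$ for $t=1$. For $t\ge2$ we have $t(n-1-t)\ge n-1$, so $\lambda$ is full by (∗).

Suppose $k\ge2$. Let $m_k$ be the smallest part, and delete the $1$ from $U_{m_k}$. Take a short factorization of $\zeta\in A^t$. Put $e_i=0$ if $\zeta_i=1$ and $e_i=1$ otherwise, and put $b_i=\max(1,m_i-1)$.

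The number $\zeta_k$ is a product of $e_k$ elements of $U_{m_k}\setminus\{1\}$. For $i<k$, (∗) shows that $\zeta_i$ is a product of $j_i$ distinct elements of $U_{m_i}$ whenever $e_i\le j_i\le b_i$. Since $2b_i\ge m_i$ and $2b_1\ge m_1+m_k-2$, we have
$$2\sum_{i<k}b_i\ge n-2\ge 2t-1 .$$
Thus $\sum_i e_i\le t\le\sum_{i<k}b_i$, and we can choose the $j_i$ with $e_k+\sum_{i<k}j_i=t$. So $\zeta$ occurs. This proves the theorem for hooks.

## 3. One cycle

Write $[i,j]$ for the cell in row $i$ and column $j$. A *tour* of $\lambda$ is a cyclic ordering $(x_i)_{i\in\mathbb Z/n}$ of its cells in which consecutive cells share a row or a column. They need not be adjacent. Put
$$H=\{i: x_i\text{ and }x_{i+1}\text{ share a row}\}.$$
The tour is *aperiodic* if $H+j\ne H$ for all nonzero $j\in\mathbb Z/n$. The vertical moves cut the tour into horizontal *runs*. Aperiodicity means that the cyclic sequence of run lengths has no rotational symmetry.

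**Lemma 1.** *If $\lambda$ has an aperiodic tour, then $\lambda$ is full for an $n$-cycle.*

*Proof.* Let $S_n$ permute the cells, and let $\sigma(x_i)=x_{i+1}$. Let $R$ be the sum of the row-preserving permutations, and $C$ the signed sum of the column-preserving permutations. The Young symmetrizer $CR$ acts on $S^\lambda$ as a nonzero operator.

We use the classical fact that $CgR=0$ if $g$ sends two cells $x,y$ of one row into one column. Indeed,
$$CgR=Cg\,(x\;y)R=C\,(gx\;gy)\,gR=-CgR .$$
For $0<j<n$, aperiodicity gives $i\in H$ with $i+j\notin H$. Then $\sigma^j$ sends $x_i,x_{i+1}$ into one column, so $C\sigma^jR=0$.

For $\zeta\in U_n$, the projection onto the $\zeta$-eigenspace is $P=\frac1n\sum_j\zeta^{-j}\sigma^j$. It satisfies $CPR=\frac1nCR$, so it is nonzero on $S^\lambda$. ∎

**Lemma 2.** *Every non-hook has an aperiodic tour, except possibly $(2,2)$, $(3,3)$, $(4,4)$ and their conjugates.*

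*Proof.* The following tours illustrate the three constructions.
$$
\begin{matrix}1&2&4&3\\6&7&5\\9&8\\10\end{matrix}
\qquad\qquad
\begin{matrix}1&2&3\\6&7&5\\9&8&4\end{matrix}
\qquad\qquad
\begin{matrix}1&2&5&6&7\\10&3&4&9&8\end{matrix}
$$

Conjugation replaces $H$ by its complement, so we may assume $\lambda_2\ge p$, where $p=\lambda_2'\ge2$. Let $\lambda$ have $\ell$ rows. Put $j_0=1$ and $j_1=\lambda_2$. Let $j_p,j_{p-1},\dots,j_2$ be $1,2,1,2,\dots$, and put $j_i=1$ for $p<i\le\ell$. Then $j_{i-1}\ne j_i$ for $1\le i\le p$. For $i=2$ this holds because either $p=2$ or $\lambda_2\ge3$.

Visit the rows in order. Enter row $i$ in column $j_{i-1}$, visit all its cells, and leave from column $j_i$. This is a tour with run lengths $\lambda_1,\dots,\lambda_\ell$. These are weakly decreasing, so the tour is aperiodic unless $\lambda$ is a rectangle $(a^\ell)$. In that case $a\ge\ell$.

For a rectangle with $\ell\ge3$, the cell $[3,a]$ is interior to its run. Visit it instead between $[1,a]$ and $[2,a]$. The new tour has exactly one run of length $1$, so it is aperiodic.

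For $(a,a)$ with $a\ge5$, use
$$[1,1],[1,2],\quad[2,2],[2,3],\quad[1,3],\dots,[1,a],\quad[2,a],\dots,[2,4],[2,1].$$
The run lengths $2,2,a-2,a-2$ have no rotational symmetry. ∎

Three shapes remain. The character of $S^{(a,a)}$ is the number of fixed $a$-subsets minus the number of fixed $(a-1)$-subsets. For $a=2,3,4$, its values on $1,\sigma,\dots,\sigma^{n-1}$ are
$$(2,0,2,0),\qquad(5,0,2,-3,2,0),\qquad(14,0,2,0,6,0,2,0).$$
So $n$ times the multiplicity of $\zeta\in U_n$ is, respectively,
$$2+2\zeta^2,\qquad5+2\zeta^2-3\zeta^3+2\zeta^4,\qquad14+2\zeta^2+6\zeta^4+2\zeta^6 .$$
The first vanishes exactly at $\pm i$, the second exactly at $e^{\pm2\pi i/3}$, and the third never. Together with §2, this proves the theorem for $k=1$.

## 4. Two rows

Let $\lambda=(n-t,t)$ and $k\ge2$. Put $d_0=n-2t$, and let $L_d$ be the irreducible $SL_2(\mathbb C)$-module of dimension $d+1$. We use two standard facts.

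- *Schur–Weyl duality:* $S^\lambda=\operatorname{Hom}_{SL_2}(L_{d_0},(\mathbb C^2)^{\otimes n})$.
- *Clebsch–Gordan:* if $d_0+\dots+d_k$ is even, then $L_{d_0}$ occurs in $L_{d_1}\otimes\dots\otimes L_{d_k}$ exactly when none of $d_0,\dots,d_k$ exceeds the sum of the others. We then call the tuple *balanced*.

For $\eta\in U_m$, let $W(m,\eta)$ be the set of $d$ such that $L_d$ occurs in the $\eta$-eigenspace of an $m$-cycle on $(\mathbb C^2)^{\otimes m}$. By the one-cycle case, it consists of the nonnegative numbers $m,m-2,m-4,\dots$, with these omissions:

- $m$, if $\eta\ne1$;
- $m-2$, if $\eta=1$;
- $0$, if $(m,\eta)=(4,\pm i)$ or $(6,e^{\pm2\pi i/3})$.

Group the tensor factors by the cycles of $\sigma$. We obtain a criterion:

*$\zeta$ occurs on $S^\lambda$ if and only if there are a factorization $\zeta=\prod\zeta_i$ with $\zeta_i\in U_{m_i}$, and numbers $d_i\in W(m_i,\zeta_i)$, such that $(d_0,\dots,d_k)$ is balanced.*

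Let $\zeta\in A^t$. Call an index $i$ *null* if $(m_i,\zeta_i)=(2,-1)$. Choose a short factorization with the fewest null indices. There is at most one, since two factors $-1$ cancel. If there is one, then $\mu$ has no even part greater than $2$, since the factor $-1$ could be moved to that part.

Start with $d_i=\max W(m_i,\zeta_i)$. This is $m_i$ if $\zeta_i=1$ and $m_i-2$ otherwise, and it is zero only for a null index. Shortness gives $d_0\le d_1+\dots+d_k$. If the tuple is balanced, we are done. Otherwise renumber the cycles so that
$$d_1>h:=d_0+d_2+\dots+d_k .$$
Note that $h\equiv m_1\pmod 2$. If $h\in W(m_1,\zeta_1)$, replace $d_1$ by $h$ and we are done. We cannot have both $h=0$ and $m_1\in\{4,6\}$, since index $2$ would then be null. So we may assume
$$\zeta_1=1,\qquad h=m_1-2 .$$
If at least two summands of $h$ are nonzero, replacing $d_1$ by $h-2\in W(m_1,1)$ gives a balanced tuple. Two possibilities remain.

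**(a) $d_2=\dots=d_k=0$.** Then $\mu=\lambda=(m_1,2)$ and $\zeta=-1$, and $m_1$ is odd or equal to $2$. This is in the table.

**(b) After renumbering, $d_2=m_1-2$ is the only nonzero summand of $h$.** Then $\lambda=(n/2,n/2)$, and there is at most one further index, which is null. So it suffices to find a common element of $W(m_1,\zeta_1)$ and $W(m_2,\zeta_2)$. We may change $\zeta_1,\zeta_2$ if we keep their product.

- If $\zeta_2\ne1$, then $m_1=m_2\ge3$. Write $\zeta_2$ as a product of two elements of $U_{m_1}\setminus\{1\}$. With these factors, $m_1-2$ is common.
- If $\zeta_2=1$, then $m_1=m_2+2$. For $m_2\ge4$, the number $m_2-4$ is common. For $m_2=2$, change both factors to $-1$, and $0$ is common.

This leaves $\zeta_1=\zeta_2=1$ with $(m_1,m_2)=(3,1)$ or $(5,3)$, with or without a null index. These are the last four rows of the table.

Conversely, the values listed in the last five rows are missing. In each case the factorization is unique, up to order when $\mu=(2,2)$, and a null index contributes only $L_0$. The criterion then fails because $m_1-2\notin W(m_1,1)$, and because $W(3,1)=\{3\}$ meets neither $W(1,1)=\{1\}$ nor $W(5,1)=\{1,5\}$. This proves the theorem for two rows.

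## 5. All other shapes

We now use induction on $n$. By §§2–4 we may assume $k\ge2$ and $\lambda\supseteq(3,2,1)$. In particular $t\ge3$. Since $\lambda$ is not a hook and $\lambda_1\ge\lambda_1'$, we also have $\lambda_1'\le n/2$.

For a skew diagram $D$, let $S^D$ be the module corresponding to the skew Schur function $s_D$. We use three standard facts [M, I.5, I.7, I.9].

- **(F1)** The restriction of $S^{\lambda/\kappa}$ to a Young subgroup with two factors is $\bigoplus_\nu S^{\nu/\kappa}\otimes S^{\lambda/\nu}$. Here $\nu$ runs over the partitions of the appropriate size with $\kappa\subseteq\nu\subseteq\lambda$.
- **(F2)** $S^D$ has a constituent with the same column lengths as $D$, up to order, and one with the same row lengths. (Filling each column with $1,2,\dots$ gives a Littlewood–Richardson tableau. For rows, conjugate.)
- **(F3)** If a cell $x$ is *isolated*, meaning alone in its row and column of $D$, then $S^D$ is induced from $S^{D\setminus x}$. In particular a $|D|$-cycle permutes $|D|$ summands cyclically, so its spectrum is $U_{|D|}$.

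Write $\sigma=\tau c\in S_N\times S_m$, where $c$ is a shortest cycle and $m\ge1$ is its length. For $|D|\ge m$, let $\operatorname{Sp}_D(c)$ be the spectrum of an $m$-cycle on $S^D$. Below, $\nu$ always denotes a partition of $N$ contained in $\lambda$. By (F1),
$$\operatorname{Sp}_\lambda(\sigma)=\bigcup_\nu\operatorname{Sp}_\nu(\tau)\operatorname{Sp}_{\lambda/\nu}(c).\tag{1}$$

The idea is to prescribe only a small part $\kappa$ of $\nu$, the *seed*. This makes $c$ act with a fixed point, where it has almost no exceptions.

**Lemma 3.** *Let $\kappa\subseteq\lambda$ and $|\kappa|\le N$. If $X\subseteq\operatorname{Sp}_\nu(\tau)$ for every $\nu\supseteq\kappa$, then $X\operatorname{Sp}_{\lambda/\kappa}(c)\subseteq\operatorname{Sp}_\lambda(\sigma)$.*

*Proof.* By (F1), $\operatorname{Sp}_{\lambda/\kappa}(c)=\bigcup_{\nu\supseteq\kappa}\operatorname{Sp}_{\lambda/\nu}(c)$. Apply (1). ∎

A *line* is a row or a column.

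**Lemma 4.** *Let $D$ be a skew diagram with at least three cells, not contained in a line. Then $S^D$ has a constituent of dimension greater than $1$. If $m<|D|<n$, then $\operatorname{Sp}_D(c)=U_m$, unless $m=3$ and $D$ is a $2\times2$ square.*

*Proof.* If two cells share a line, (F2) gives the constituent. Otherwise $S^D$ is the regular module, by (F3).

Now let $m<|D|<n$. By induction, this constituent is full for $c$, unless it is $S^{(2,2)}$ and $m=3$. In that case only the eigenvalue $1$ is missing, and any other irreducible $S_4$-module supplies it. By (F2), another one occurs unless $D$ is a square. ∎

Let $B$ be the set $A$ formed for $\tau$. Let $r$ be the number of distinct cycle lengths of $\tau$ greater than $1$. Then
$$B^r=U_{o(\tau)},\qquad B^rU_m=U_{o(\sigma)},\qquad A^t=B^t\cup B^{t-1}U_m .$$
If $r\ge3$, then $N\ge2+3+\dots+(r+1)\ge3r$, and also $N-m\ge3(r-1)\ge2r$. We claim that
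$$\operatorname{Sp}_\nu(\tau)=B^{N-\nu_1}\qquad\text{whenever }\nu\supseteq(3,1,1).\tag{2}$$

First, $N-\nu_1'\ge r$. For $r\le2$ this follows from $\nu_1\ge3$. For $r\ge3$ we have $N-\nu_1'\ge N-n/2=(N-m)/2\ge r$. Next, neither $\nu$ nor $\nu'$ is in the table. So (2) is the induction hypothesis if $\nu_1\ge\nu_1'$. Otherwise the induction hypothesis shows that $\nu'$ is full, and both sides of (2) equal $U_{o(\tau)}$.

**Case 1: $r\ge3$.** Let $2\le s\le\min(r,t)$. Choose $\kappa$ with $(3,1,1)\subseteq\kappa\subseteq\lambda$, having first row of length $\min(\lambda_1,r)$ and exactly $s$ cells below it. By (2), Lemma 3 applies with $X=B^s$. The diagram $D=\lambda/\kappa$ has at least $n-2r\ge m+r$ cells.

If $m=1$, or if $D$ is not contained in a line, then $\operatorname{Sp}_D(c)=U_m$ by Lemma 4. Otherwise $\lambda_1\ge|D|\ge r+2$, because $\lambda_1\ge\lambda_1'$. Then $D$ has two cells in the first row, so it lies in that row. This forces $s=t$, and $S^D$ is trivial.

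Thus $\operatorname{Sp}_\lambda(\sigma)$ contains $B^sU_m$ if $s<t$, and contains $B^t$ if $s=t$. If $t>r$, take $s=r$. If $t\le r$, take both $s=t-1$ and $s=t$. Either way we obtain all of $A^t$.

In the other two cases we show that $\lambda$ is full, which suffices by the upper bound.

**Case 2: $r\le2$ and $N\ge5$.** By (2), every $\nu\supseteq(3,1,1)$ is full for $\tau$. If $m\mid o(\tau)$, any one such $\nu$ in (1) shows that $\lambda$ is full. So assume $m\nmid o(\tau)$. In particular $m\ge2$.

If $N\ge6$, take $\kappa=(3,1,1)$. Then $D=\lambda/\kappa$ has at least $m+1\ge3$ cells, including $[2,2]$. It does not lie in row $2$, since it would then contain $[2,4]$ and hence $[1,4]$. Likewise it does not lie in column $2$. Finally, $m=3$ and $|D|=4$ would force $\tau$ to have type $(6)$ or $(3,3)$, contrary to $m\nmid o(\tau)$.

If $N=5$, then $\tau$ is a $5$-cycle, since type $(3,2)$ would give $m=2\mid o(\tau)$. Take $\kappa=(2,2)$. Every $\nu\supseteq\kappa$ is full by §3. The diagram $D=\lambda/\kappa$ has $m+1$ cells, including $[1,3]$ and $[3,1]$. So it is neither contained in a line nor a square.

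In both situations Lemmas 3 and 4 give $\operatorname{Sp}_\lambda(\sigma)\supseteq U_{o(\tau)}U_m=U_{o(\sigma)}$.

**Case 3: $N\le4$.** Since $n\ge6$, either $m=N\in\{3,4\}$, or $N=4$ and $m\in\{2,3\}$.

If $m=N$, then $\tau$ is an $m$-cycle. Take $\nu=(m-1,1)$, so that $\operatorname{Sp}_\nu(\tau)=U_m\setminus\{1\}$. The diagram $\lambda/\nu$ contains $[2,2]$ and $[3,1]$. By Lemma 4 and the one-cycle case, $c$ has at least two distinct eigenvalues on $S^{\lambda/\nu}$. Two distinct translates of $U_m\setminus\{1\}$ cover $U_m$, so $\lambda$ is full by (1).

Otherwise $n\le7$, and $\tau$ has type $(4)$ or $(2,2)$. Conjugating if necessary, we may assume that $[3,1]$ is the only cell of $\lambda$ below row $2$. It is isolated in $\lambda/\nu$ for both $\nu=(3,1)$ and $\nu=(2,2)$, so $\operatorname{Sp}_{\lambda/\nu}(c)=U_m$ by (F3). The spectrum of $\tau$ contains $U_{o(\tau)}\setminus\{1\}$ for the first $\nu$, and contains $1$ for the second. So $\lambda$ is full by (1).

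This completes the proof of the theorem. ∎

## Appendix: alternating groups

Staroletov deduces the corresponding result for $A_n$ [St, Theorem 2], using a second computer check. That check can also be removed. If $\lambda\ne\lambda'$, then $S^\lambda$ stays irreducible on $A_n$. If $\lambda=\lambda'$, it splits as $S^+\oplus S^-$, and odd permutations swap the halves. The cases $n\le5$ are read from the character tables of $A_3,A_4,A_5$. What remains is the following statement. Its inductive step follows [St].

**Proposition.** *If $\lambda=\lambda'$ and $n\ge6$, then $S^+$ and $S^-$ are full for every $\sigma\in A_n$.*

*Proof.* Here $t\ge\lfloor n/2\rfloor$, so $S^\lambda$ is full for every permutation. The characters of $S^\pm$ agree except on the cycle type formed by the diagonal hook lengths of $\lambda$ [FH, §5.1]. A power of $\sigma$ with distinct cycle lengths has the same type as $\sigma$. So we may assume that $m_1>\dots>m_k$ are these hook lengths. They are odd, $m_1\ge5$, and $\lambda_1=(m_1+1)/2$.

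Let $k=1$ and $n=2a+1$. Then $S^\pm$ are the eigenspaces of the Hodge star on $\Lambda^aV$. Index an eigenbasis $v_j$ of $V$ by the nonzero $j\in\mathbb Z/n$, with $\sigma v_j=e^{2\pi ij/n}v_j$. The star sends a basis wedge $v_I$ to a multiple of $v_J$, where $J$ is the complement of $-I$. If $I$ contains a pair $\pm j$, then $J\ne I$, so $v_I$ has nonzero components in both halves.

Every $(a-2)$-subset can be enlarged by such a pair. So both halves have all the eigenvalues of $\Lambda^{a-2}V$. By §2, this leaves only the eigenvalue $1$ for $n=7$. There an odd permutation inverts $\sigma$, and so swaps the fixed spaces of $\sigma$ in the two halves.

Let $k\ge2$, and write $\sigma=\tau c$ as in §5. For $\eta\in U_m$, the $\eta$-eigenspace $E$ of $c$ on $S^\lambda$ is a nonzero $S_N$-module. A transposition in $S_N$ swaps $E\cap S^+$ and $E\cap S^-$, so every submodule $S^\nu$ of $E$ has nonzero projection to both. It suffices to find such a $\nu$ whose $A_N$-constituents are all full for $\tau$.

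If $N=5$, then $\lambda=(3,2,1)$ or $(3,3,2)$. Here $\nu=(3,2)$ works, because $\lambda/\nu$ has an isolated cell. If $N\ge6$, any $\nu$ in $E$ works. Indeed, $N-\nu_1$ and $N-\nu_1'$ are at least $N-\lambda_1\ge k$. The only possible exception in the table has $\tau$ of type $(5,3)$, and then $\lambda=(3,3,3)$ contains neither $(4,4)$ nor its conjugate. So $\nu$ is full. If $\nu=\nu'$, its halves are full by induction. ∎
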